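\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
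\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\anti}{\mathrm{anti}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{abstract}
We compute rational homotopy groups of equivariant diffeomorphism groups in the concordance stable range, for an arbitrary finite group $G$. For a compact $G$-manifold satisfying a gap hypothesis, we show that the difference between diffeomorphisms and tangential homotopy equivalences consists of an eigenspace of the equivariant Whitehead spectrum and the $L$-groups of the strata. When the fixed sets are aspherical, this eigenspace is given by the $K$-theory of a coefficient ring and embeds in the homotopy of the diffeomorphism group. For discs and spheres in suitably large representations we determine all the ranks. This extends the work of Farrell and Hsiang to finite group actions.
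\end{abstract}

\title[Equivariant diffeomorphism groups]{Equivariant diffeomorphism groups and\\ genuine equivariant algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic $K$-theory is a principal source of information about the diffeomorphism groups of high-dimensional manifolds. The model result is due to Farrell--Hsiang \cite{FH}: when $d$ is large compared to $k\geq 1$, the group $\pi_k\Diff_\partial(D^d)\otimes\QQ$ is $K_{k+2}(\ZZ)\otimes \QQ$ for odd $d$ and is zero for even $d$. They also treat spheres and aspherical manifolds. The argument passes from diffeomorphisms to concordances, from concordances to Waldhausen's $A(X)$, and from $A(X)$ to $K(\ZZ[\pi_1X])$ by linearization.

For actions of a finite group $G$, the last two steps now have genuinely equivariant versions. Malkiewich--Merling \cite{MM19,MM22} construct genuine $G$-spectra $A_G(M)$ and $\Wh_G(M)$, and Goodwillie--Igusa--Malkiewich--Merling \cite{GIMM26} prove that the latter classifies stable equivariant $h$-cobordisms. Calle--Chan--Mejia \cite{CCM} define the $K$-theory of coefficient rings, a linearization map $A_G(M)\to K_G(\ZZ[\underline{\pi_1M}])$, and an algebraic Whitehead spectrum $\Wh^a_G(M)$. The fixed points of these spectra split:
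\begin{equation}\label{eq:split}
\begin{gathered}
\pi_*^G\Wh_G(M)\cong\bigoplus_{(H)}\pi_*\Wh(M^H_{hWH}),\qquad
\pi_*^G\Wh^a_G(M)\cong\bigoplus_{(H)}\pi_*\Wh^a(M^H_{hWH}),\\
\pi_*^GK_G(\underline{\ZZ})\cong\bigoplus_{(H)}K_*(\ZZ[WH]).
\end{gathered}
\end{equation}
The first step behaves differently. A concordance of a fixed set always extends to an equivariant concordance, and this is the geometric reason for \eqref{eq:split}. An automorphism of a neighborhood of a fixed set need not extend, and the contributions of different subgroups to $\pi_*\Diff^G_\partial(M)$ do cancel against one another.

In this paper, we carry out the first step rationally and deduce equivariant versions of the theorems of Farrell--Hsiang. The main idea is that the cancellation disappears once the derivative is trivialized. Let $\cF(M)$ be the space of equivariant diffeomorphisms of $M$, relative to the boundary, together with a homotopy from the derivative to the identity through equivariant bundle maps of $TM\oplus\RR^\infty$. It differs from $\Diff^G_\partial(M)$ by a space of bundle maps, which belongs to equivariant homotopy theory.

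To state our results we need a notion of high dimension. For $H\leq G$, a point $x\in M^H$, and a nontrivial irreducible real $H$-representation $\lambda$, put $d=\dim (T_xM)^H$ and $m=\dim_\RR\Hom_H(\lambda,T_xM)$. We call $M$ \emph{$s$-stable} if always $d\geq s$ and $m\geq d+s$. Every compact $G$-manifold becomes $s$-stable after multiplying by a suitable representation disc. We write
\[
L^G_q(M)=\bigoplus_{(H)}L_{\dim M^H+q}\bigl(\ZZ[\pi_1(M^H_{hWH})],w_H\bigr),
\]
where $w_H$ is the orientation character and there is one summand for each component of $M^H_{hWH}$. The superscript ``anti'' denotes the $(-1)$-eigenspace of the involution which turns concordances upside down.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{A}
Let $M$ be a compact $s$-stable $G$-manifold. For $1\leq k\leq s/3-4$ there is a short exact sequence
\[
0\to \pi^G_{k+2}\Wh_G(M)_\QQ^{\anti}\to \pi_k\cF(M)_\QQ\to L^G_{k+2}(M)_\QQ\to 0 .
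\]
\end{introtheorem}

No assumption is made on fundamental groups, and we prove the theorem under a weaker gap hypothesis. A class in $KO_G^{-q}(M,\partial M)$ is a family of automorphisms of the stable tangent bundle. It therefore gives an element of $\pi_{q-2}\cF(M)$, and we obtain a map
\[
\sigma_q\colon KO_G^{-q}(M,\partial M)_\QQ\to L_q^G(M)_\QQ .
\]
When the fixed sets are aspherical, as they are for isometric actions on closed manifolds of nonpositive curvature, this map and linearization account for everything.

\begin{introtheorem}[Theorem \ref{thm:aspherical}]\label{B}
Let $M$ be a compact $s$-stable $G$-manifold such that every component of every $M^H$ is aspherical. For $2\leq k\leq s/3-4$,
\[
\pi_k\Diff^G_\partial(M)_\QQ\cong \pi^G_{k+2}\Wh^a_G(M)_\QQ^{\anti}\oplus\coker\sigma_{k+2}\oplus\ker\sigma_{k+1}.
\]
\end{introtheorem}

For representation discs we compute all three terms. We call a representation $V$ \emph{weakly $s$-stable} if it satisfies the conditions above, except that $m=d$ is also allowed when $\dim\lambda=1$. The sum of $s$ copies of the regular representation is weakly $s$-stable for every $G$, because there $m=d\cdot\dim\lambda$. Let $\epsilon_V$ be the involution of $\pi_*^GK_G(\underline\ZZ)$ which acts on $K_*(\ZZ[WH])$ as $(-1)^{\dim V^H+1}$ times the map induced by the ring automorphism $g\mapsto w_H(g)g$.

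\begin{introtheorem}[Theorem \ref{thm:disc}]\label{C}
Let $V$ be a weakly $s$-stable representation of $G$. For $1\leq k\leq s/3-4$,
\[
\pi_k\Diff^G_\partial(DV)_\QQ\cong \pi^G_{k+2}K_G(\underline\ZZ)_\QQ^{\epsilon_V}\oplus\coker\sigma_{k+2}\oplus\ker\sigma_{k+1}.
\]
For $q=k+1,k+2$, a class $\xi\in\widetilde{KO}_G(S^{V+q})_\QQ$ lies in the kernel of $\sigma_q$ if and only if, for every cyclic $J\leq G$ and every character $\chi\colon J\to\CC^\times$ of odd order, the $\chi$-isotypic part of $\xi\otimes\CC$ over $S^{V^J+q}$ has zero Chern character.
\end{introtheorem}

This reduces every rank to a count of conjugacy classes, and it also handles representation spheres (Remark \ref{rem:sphere}). For example, when $G$ has odd order we find
\begin{equation}\label{eq:odd}
\pi_k\Diff^G_\partial(DV)_\QQ\cong\bigoplus_{(H)\neq (e)}L_{\dim V^H+k+2}(\ZZ[WH])_\QQ\ \oplus\
\begin{cases}\pi^G_{k+2}K_G(\underline\ZZ)_\QQ&\dim V\text{ odd},\\ 0&\dim V\text{ even}.\end{cases}
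\end{equation}
Two phenomena have no non-equivariant counterpart in this range. Even-dimensional discs have diffeomorphism groups with nonzero rational homotopy, and when $G$ has elements of order $4$ the derivative can be rationally nontrivial (Example \ref{ex:regular}).

For the trivial group, Theorem \ref{A} goes back to Burghelea--Lashof \cite{BL}, building on Hatcher \cite{Hat}, and it is refined integrally by Weiss--Williams \cite{WW}. We borrow the reflection and thickening arguments of that theory. Spherical space forms, and hence free linear actions on spheres, were treated by Hsiang--Jahren \cite{HJ}. Working one stratum at a time goes back to Browder--Quinn \cite{BQ} and Browder--Hsiang \cite{BH}, and Madsen--Rothenberg \cite{MR} study equivariant automorphisms in the PL and topological categories. Our use of the $G$-signature theorem follows work of Ewing \cite{Ewing} and Schultz \cite{Sch79} on cyclic group actions on spheres. A related calculation is that of Wang \cite{Wang} for stable $C_p$-smoothings. To our knowledge, Theorems \ref{A}--\ref{C} are the first calculations of higher homotopy groups of equivariant diffeomorphism groups which apply to all finite groups and allow every subgroup to occur as isotropy. They are rational statements, and we determine $\sigma_q$ explicitly only for discs.

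\subsection{Outline}
Section \ref{sec:bg} collects what we need about concordances and surgery and treats a single stratum. In Section \ref{sec:split} we filter $\cF(M)$ by strata and show that the filtration splits rationally, proving Theorem \ref{A}. Section \ref{sec:lin} proves Theorems \ref{B} and \ref{C}. The appendix computes the involution on concordances for finite fundamental groups.

\subsection{Notation and Conventions}
Throughout, $G$ is a finite group, $WH=N_GH/H$, and $k\geq1$ and $s\geq 3k+12$ are fixed integers. We write $A_\QQ=A\otimes\QQ$. For connected $B$, the spectra $\Wh(B)$ and $\Wh^a(B)$ are the cofibers of the maps from $\Sigma^\infty B_+$ to $A(B)$ and $K(\ZZ[\pi_1B])$, and we extend them additively to disconnected $B$. The reader may take \eqref{eq:split} as a definition. All $L$-groups of integral group rings are Wall's simple $L$-groups. Our direct sum decompositions depend on choices of splittings of filtered vector spaces.

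It is convenient to replace a compact manifold by its interior. From now on a \emph{$G$-manifold} $M$ is the interior of a compact smooth $G$-manifold $\overline M$, possibly closed. We use the group $\Diff^G_c(M)\simeq\Diff^G_\partial(\overline M)$ of compactly supported diffeomorphisms, and all families have a common compact support. Fibers are taken over the identity, and fiber sequences need not be surjective on $\pi_0$.

\section{Background on concordances and surgery}\label{sec:bg}

In this section we define the space $\cF(M)$, recall the classical theorems that we use, and compute $\pi_*\cF(N)_\QQ$ for a manifold $N$ without a group action.

\begin{definition}\label{def:F}
Let $M$ be a $G$-manifold and let $X\subseteq M$ be open and invariant. Let $\cB(X,M)$ be the colimit over $a$ of the spaces of equivariant, fiberwise invertible bundle maps $TM\oplus\RR^a\to TM\oplus\RR^a$ which are the identity away from a compact subset of $X$. The underlying map $M\to M$ need not preserve $X$. The space of \emph{tangential diffeomorphisms} $\cF(X,M)$ is the homotopy fiber of the derivative $\Diff^G_c(X)\to\cB(X,M)$.

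We abbreviate $\cB(M)=\cB(M,M)$ and $\cF(M)=\cF(M,M)$, and write $F_j(-)=\pi_j\cF(-)_\QQ$. A superscript indicates the group when it is not clear from context.
\end{definition}

These spaces are monoids under composition, and they are natural for open embeddings. We call $M$ a \emph{cylinder} if $M=M'\times\RR$ with trivial action on $\RR$. In that case placing supports side by side makes the sets of components abelian groups, so $F_0(M)$ is defined and our exact sequences are sequences of abelian groups down to degree $0$. The reflection $R$ of $\RR$ acts by conjugation, and we denote its eigenspaces by superscripts $\pm$. We have $\cB(M'\times\RR)\simeq\Omega\cB(M')$, and $R$ reverses the loop coordinate, so $R$ acts by $-1$ on $\pi_*\cB(M)$.

\subsection{Concordances}
A \emph{concordance} of $M$ is a compactly supported equivariant diffeomorphism of $M\times(0,1]$ which has the form $\phi\times\id$ near the top $M\times 1$. We write $\cC(M)$ for the space of concordances and $C_j(M)=\pi_j\cC(M)_\QQ$. The \emph{canonical involution} $x\mapsto\bar x$ conjugates by $t\mapsto 1-t$ and then composes with $\phi^{-1}\times\id$. Its $(-1)$-eigenspace is $C_j(M)^\anti$.

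We may apply Definition \ref{def:F} to $M\times(0,1]$, using maps which are products near the top. The resulting space of tangential concordances is equivalent to $\cC(M)$, because the relevant space of bundle maps is equivalent to the path space of $\cB(M)$. Restriction to the top therefore gives a fiber sequence
\begin{equation}\label{eq:conc}
\cF(M\times\RR)\xrightarrow{\ \iota\ }\cC(M)\xrightarrow{\ p\ }\cF(M),
\end{equation}
lying over the usual sequence $\Diff_c^G(M\times\RR)\to\cC(M)\to\Diff_c^G(M)$. Its connecting map regards a parameter as a new coordinate.

Let $E\to M$ be an orthogonal $G$-vector bundle. A concordance of $M$ lifts, uniquely up to contractible choice, to a compactly supported isometric bundle automorphism of $E\times(0,1]$. This defines $u\colon\cC(M)\to\cC(DE)$, where concordances of the closed disc bundle are products near the sphere bundle $SE$ but need not fix it. Bending $SE\times(0,1]$ into the top gives a map $\cC(DE)\to\cC(E)$. The composite is the \emph{stabilization} $\st_E\colon\cC(M)\to\cC(E)$. Restricting $\st_E(x)$ to the zero section recovers $x$, and stabilizations compose up to homotopy \cite{BL,GIMM23}.

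\begin{theorem}[\cite{Igusa,WJR,Wald}]\label{thm:igusa}
Let $N$ be a manifold of dimension at least $s-1$ and let $0\leq j\leq k+1$. Then $\st_\RR\colon\pi_j\cC(N)\to\pi_j\cC(N\times\RR)$ is an isomorphism, and $\pi_j\cC(N)\cong\pi_{j+2}\Wh(N)$ naturally for open embeddings. A $(k+4)$-connected map of spaces induces an isomorphism on $\pi_{j+2}\Wh$. For aspherical $B$, linearization induces an isomorphism $\pi_{j+2}\Wh(B)_\QQ\cong\pi_{j+2}\Wh^a(B)_\QQ$.
\end{theorem}

The range comes from Igusa's theorem that $\st_\RR$ is $n$-connected when $\dim N\geq\max(2n+7,3n+4)$, applied with $n=k+2$. Since every vector bundle $E$ over $N$ is a summand of a trivial one, $\st_E$ is injective on $\pi_j$ in the same range.

\subsection{Tangential surgery}
A representative of $x\in\pi_j\cF(M)$ gives a diffeomorphism $\phi$ of $M\times\RR^j$. Let $Y_x$ be obtained by cutting $M\times\RR^{j+1}$ along $M\times\RR^j\times0$ and regluing by $\phi$. The null-homotopy of the derivative gives a homotopy equivalence $f_x\colon Y_x\to M\times\RR^{j+1}$ which is the identity outside a compact set and is \emph{tangential}, meaning that it is covered by a map of stable tangent bundles.

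For a manifold $N$ without group action, let $\cS_j(N)$ be the tangential simple structure group of $\overline N\times D^{j+1}$ relative to the boundary.

\begin{theorem}[{\cite{Wall}, \cite[\S2]{MTW}}]\label{thm:surgery}
Let $N$ be a connected cylinder of dimension $d\geq 6$ with orientation character $w$, and let $j\geq0$. The construction $x\mapsto(Y_x,f_x)$ identifies the cokernel of $p\colon\pi_0\cC(N\times\RR^j)\to\pi_0\cF(N\times\RR^j)$ with $\cS_j(N)$. Wall realization $L_{d+j+2}(\ZZ[\pi_1N],w)\to\cS_j(N)$ has finite kernel and cokernel.
\end{theorem}

The first statement is the $s$-cobordism theorem. The second is the tangential surgery exact sequence, whose normal invariants are the finite groups $[\Sigma^i(\overline N/\partial\overline N),SG]$ for $i=j+1,j+2$. Here $SG$ is the space of stable degree one self-maps of spheres.

The next proposition is a form of the results of \cite{Hat,BL}. We give a proof because we need the role of the reflection.

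\begin{proposition}\label{prop:stratum}
Let $N$ be a connected manifold of dimension $d\geq s$.
\begin{enumerate}
\item Suppose $N$ is a cylinder and $0\leq j\leq k+1$. Then $R$ acts trivially on $C_j(N)$, the map $p$ restricts to an isomorphism $C_j(N)^\anti\cong F_j(N)^+$, and $x\mapsto (Y_x,f_x)$ gives an isomorphism
\[
F_j(N)^-\cong\cS_j(N)_\QQ\cong L_{d+j+2}(\ZZ[\pi_1N],w)_\QQ .
\]
\item In general there is an open cylinder $Q\subseteq N$ whose inclusion induces isomorphisms on $\pi_1$, and on $C_j$ and $F_j$ for $1\leq j\leq k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=N'\times\RR$. By Theorem \ref{thm:igusa} every class in $C_j(N)$ is stabilized from $N'$, and stabilized concordances commute with $R$. So $R$ acts trivially on $C_j(N)$, and likewise on $C_j(N\times\RR^a)$ for all $a$. In particular the image of $p$ lies in $F_j(N)^+$. Conversely, given $x\in \pi_j\cF(N)$, translate it into $N'\times(0,\infty)$ and sweep it through a half-plane using polar coordinates. The result is a family of tangential concordances with top $x+Rx$. Thus the image of $p$ is $F_j(N)^+$.

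Gluing a tangential concordance $x$ to its mirror image along the top gives an element of $\cF(N\times\RR)$ which $\iota$ sends to $x+\bar x$. Hence $p(x+\bar x)=0$. Conversely, suppose $x=\iota(y)$, and let $R'$ be the reflection in the new coordinate of $N\times\RR$. The reflections $R$ and $R'$ differ by a rotation of $\RR^2$, so they act in the same way on $\pi_j\Diff_c(N\times\RR)$. Therefore
\[
\bar x=\iota(R'y)=\iota(Ry)=Rx=x .
\]
So the kernel of $p$ is the $(+1)$-eigenspace of the canonical involution, and $C_j(N)^\anti\cong F_j(N)^+$.

Since $R$ acts trivially on concordances, \eqref{eq:conc} gives isomorphisms
\[
F_j(N)^-\cong F_{j-1}(N\times\RR)^-\cong\dots\cong F_0(N\times\RR^j)^- .
\]
By the first paragraph the last group is the rational cokernel of $p$, and Theorem \ref{thm:surgery} finishes (1).

For (2), choose a handle decomposition of $\overline N$. Let $Q$ be an open bicollar of the boundary of the union of the handles of index at most $k+4$, pushed into the interior. As $d\geq2k+9$, the inclusion $Q\to N$ is $(k+4)$-connected. It induces isomorphisms on $C_j$ for $0\leq j\leq k+1$, and by (1) the inclusion $Q\times\RR\to N\times\RR$ induces isomorphisms on $F_j$ in the same range. Now apply the five lemma to \eqref{eq:conc}.
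\end{proof}

\section{A splitting for tangential diffeomorphisms}\label{sec:split}

In this section we prove Theorem \ref{A}. We filter $\cF(M)$ by orbit type, identify the layers with the spaces of Proposition \ref{prop:stratum}, and show that the connecting maps vanish rationally.

\begin{definition}
A $G$-manifold satisfies the \emph{$s$-gap hypothesis} if every component of every fixed set has dimension at least $s$, and $\dim P\geq2\dim P'+s$ whenever $P'\subsetneq P$ are two such components.
\end{definition}

\begin{example}\label{ex:gap}
Let $H<J$ and let $V$ be a $J$-representation. Then $V^H=\Hom_J(\RR[J/H],V)$, so $\dim V^H-\dim V^J$ is the sum of the numbers $\dim_\RR\Hom_J(\lambda,V)$ over the nontrivial irreducible summands $\lambda$ of $\RR[J/H]$. It follows that an $s$-stable manifold satisfies the $s$-gap hypothesis. If $V$ is only weakly $s$-stable, then either $\dim V^H\geq2\dim V^J+s$, or else $[J:H]=2$ and $\dim V^H=2\dim V^J$. In both cases the generic point of each component of an $H$-fixed set has isotropy exactly $H$.
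\end{example}

We call $M$ \emph{admissible} if it satisfies the $s$-gap hypothesis or is a weakly $s$-stable representation. A \emph{stratum} of $M$ is a component $N$ of the space of orbits of a given type $(H)$. It is the interior of a compact manifold (see \cite{GIMM26}).

If $M$ is admissible, we may write $N=P^\circ/W$. Here $P$ is a component of $M^H$, the group $W\leq WH$ is its stabilizer, and $P^\circ\subseteq P$ is the set of points with isotropy exactly $H$. The complement of $P^\circ$ in $P$ is a finite union of submanifolds of codimension at least $s$. So the map from $N$ to $B_N=P_{hW}$ is $(s-1)$-connected, and $C_j(N)\cong\pi_{j+2}\Wh(B_N)_\QQ$ for $j\leq k+1$. We transport the canonical involution along this isomorphism.

\begin{theorem}\label{thm:main}
Let $M$ be admissible. Then $p$ is injective on $C_k(M)^\anti$, and
\begin{align*}
C_k(M)^\anti&\cong\bigoplus_N\pi_{k+2}\Wh(B_N)^\anti_\QQ,\\
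F_k(M)/p\bigl(C_k(M)^\anti\bigr)&\cong\bigoplus_NL_{\dim N+k+2}(\ZZ[\pi_1B_N],w)_\QQ ,
\end{align*}
where the sums are over the strata of $M$. If $M$ is a cylinder, these two groups are $F_k(M)^+$ and $F_k(M)^-$.
\end{theorem}

For $s$-stable $M$, Example \ref{ex:gap} shows that the spaces $B_N$ are exactly the components of the spaces $M^H_{hWH}$. So Theorem \ref{A} is a special case. The proof occupies the rest of this section.

\subsection{The filtration by strata}
List the strata $N_1,\dots,N_n$ so that the orders of their isotropy groups do not decrease. Let $X_i\subseteq M$ be the preimage of $N_1\cup\dots\cup N_i$. Then $X_i$ is open, $X_0=\varnothing$, $X_n=M$, and $X_i\setminus X_{i-1}$ is a closed submanifold of $X_i$.

\begin{lemma}\label{lem:fib}
For any $G$-manifold $M$ and any $j\geq0$ there are short exact sequences
\[
0\to\pi_j\cC(X_{i-1})\to\pi_j\cC(X_i)\to\pi_j\cC(N_i)\to0 .
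\]
If $M$ is admissible and $N_i=P^\circ/W$, restriction to $P$ gives a fiber sequence
\[
\cF(X_{i-1},M)\to\cF(X_i,M)\to\cF^W(P^\circ,P).
\]
\end{lemma}

\begin{proof}
We begin with the second statement. We may discard the components of our mapping spaces which do not preserve each component of each fixed set, as this does not change $\cF$. Let $\nu$ be the normal bundle of $P$. By Schur's lemma, equivariant bundle maps respect the splitting $TM|_P=TP\oplus\nu$.

Let $\mathcal A$ be the group of compactly supported equivariant automorphisms of $\nu|_{P^\circ}$ covering diffeomorphisms of $P^\circ$. By equivariant isotopy extension and uniqueness of tubular neighborhoods, the derivative along $P^\circ$ gives a fiber sequence
\[
\Diff^G_c(X_{i-1})\to\Diff^G_c(X_i)\to\mathcal A .
\]
Let $\mathcal A'$ be the space of elements of $\cB^W(P^\circ,P)$ together with an equivariant bundle map $\nu\to\nu$, compactly supported in $P^\circ$ and covering the same map of $P$. Homotopy extension gives a fiber sequence
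\[
\cB(X_{i-1},M)\to\cB(X_i,M)\to\mathcal A' ,
\]
and the derivative maps the first sequence to the second. The space $\mathcal A$ is the pullback of the fibration $\mathcal A'\to\cB^W(P^\circ,P)$ to $\Diff_c^W(P^\circ)$. So the homotopy fiber of $\mathcal A\to\mathcal A'$ is $\cF^W(P^\circ,P)$, and taking homotopy fibers proves the claim.

The first statement is the known splitting of equivariant concordances \cite{BH,GIMM26}. Lifts of a concordance to the normal bundle form a contractible space, so the same argument gives a fiber sequence $\cC(X_{i-1})\to\cC(X_i)\to\cC(N_i)$. Stabilization into a tubular neighborhood is a section.
\end{proof}

\subsection{Identifying the layers}
Homotopies from the identity lift uniquely to covering spaces, so $\cF(N)=\cF^W(P^\circ,P^\circ)$. The layer $\cF^W(P^\circ,P)$ differs from this because its homotopies may pass through deeper strata. The next lemma says that rationally this makes no difference. It is a parametrized relative of the theorem of Straus and Browder on isovariant homotopy equivalences (see \cite{Sch06}), and the first case uses the method of Klein--Williams \cite{KW}.

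\begin{lemma}\label{lem:layer}
Let $N=P^\circ/W$ be a stratum of an admissible $M$. Then $F_j(N)\to F_j^W(P^\circ,P)$ is an isomorphism for $1\leq j\leq k+1$, and also for $j=0$ if $M$ is a cylinder.
\end{lemma}

\begin{proof}
We may assume $P^\circ\neq P$. Put $d=\dim P$. There is a fiber sequence $\cF(N)\to\cF^W(P^\circ,P)\to\Psi$, where $\Psi$ is the homotopy fiber of $\cB^W(P^\circ,P^\circ)\to\cB^W(P^\circ,P)$. Equivalently, $\Psi$ is the homotopy fiber of the corresponding map between spaces of underlying maps. Thus $\Psi$ is the space of compactly supported sections of the fibration over $N$ whose fiber at the orbit of $x$ is the homotopy fiber $\Phi_x$ of $P^\circ\to P$ over $x$, based at the constant path. It suffices to show that $\pi_j\Psi$ is torsion for $j\leq k+2$.

Suppose first that $M$ satisfies the $s$-gap hypothesis. Let $\kappa$ be the least codimension of the submanifolds making up $P\setminus P^\circ$, so that $2\kappa\geq d+s$. Then $\Phi_x$ is $(\kappa-2)$-connected and $\Phi_x\to\Omega^\infty\Sigma^\infty\Phi_x$ is $(2\kappa-3)$-connected. For $j\leq s-4$ we may therefore compute $\pi_j\Psi$ after stabilizing fiberwise. Let $\mathcal K$ be the local system of chain complexes on $P$ given by the reduced rational chains of $\Phi_x$, twisted by the orientation system. By Poincar\'e duality,
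\[
(\pi_j\Psi)_\QQ\cong H_{d+j}(P^\circ;\mathcal K)^W .
\]
Consider the exact sequence
\[
H_{d+j+1}(P,P^\circ;\mathcal K)\to H_{d+j}(P^\circ;\mathcal K)\to H_{d+j}(P;\mathcal K).
\]
The right-hand group is $H_{d+j+1}(P,P^\circ;\QQ^w)$, which is zero because $\dim P=d$. The pair $(P,P^\circ)$ is $(\kappa-1)$-connected and $\mathcal K$ has no homology below degree $\kappa-1$. So the left-hand group is zero when $d+j+1<2\kappa-1$, which holds for $j\leq k+2$.

Now suppose $M=V$ is a weakly $s$-stable representation. Then $P=V^H$ is contractible, $\Phi_x\simeq P^\circ$ is simply connected, and $d\geq 2s$. By obstruction theory and Poincar\'e duality, it suffices to show that
\begin{equation}\label{eq:band}
H_{a_0}(P^\circ;\QQ)\otimes\pi_i(P^\circ)=0\qquad\text{whenever } d\leq a_0+i\leq d+k+2 .
\end{equation}
By Example \ref{ex:gap}, $\Sigma=P\setminus P^\circ$ is the union of a closed set $\Sigma'$ of dimension at most $(d-s)/2$ and some linear subspaces of dimension $d/2$ which meet one another only inside $\Sigma'$. So $H^b_c(\Sigma)=0$ unless $b=d/2$ or $b\leq(d-s)/2+1$. By Alexander duality, the reduced homology of $P^\circ$ lies in degrees $a$ with
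\[
a=d/2-1\qquad\text{or}\qquad (d+s)/2-2\leq a\leq d-1 .
\]
The rational homotopy of $\Omega P^\circ$ is the homology of a free Lie algebra on the desuspended reduced homology of $P^\circ$ \cite[\S24]{FHT}. Hence the group in \eqref{eq:band} can be nonzero only if
\[
a_0+i=a_0+1+(a_1-1)+\dots+(a_t-1),
\]
where $t\geq1$, the numbers $a_1,\dots,a_t$ are among the degrees above, and $a_0$ is such a degree or is zero. If only one of $a_0,\dots,a_t$ is positive, or exactly two are and both equal $d/2-1$, the sum is less than $d$. In the other cases with two positive terms it is at least $d+s/2-4$. With three or more it is at least $3d/2-5\geq d+s/2-4$. Since $s/2-4>k+2$, this proves \eqref{eq:band}.
\end{proof}

\subsection{Vanishing of the connecting maps}
The $K$-theory classes of a stratum extend over $M$ because concordances do. For the $L$-theory classes we instead show that they are never hit by a connecting map.

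\begin{lemma}\label{lem:inj}
Let $M$ be an admissible cylinder and let $N=P^\circ/W$ be a stratum. The map $F_j(N)^-\to F_j^W(P)$ is injective for $0\leq j\leq k+1$.
\end{lemma}

\begin{proof}
Put $d=\dim P$, $q=j+2$ and $\Gamma=\pi_1N=\pi_1(P_{hW})$. Let $\Omega$ be the bordism group of closed $W$-manifolds $Z$ with an equivariant map $f\colon Z\to P$ and an equivariant isomorphism $TZ\oplus\RR^a\cong f^*TP\oplus\RR^{q+a}$ for some $a$.

We first show that $\Omega$ is torsion, by the method of Conner--Floyd \cite{CF}. Let $J\leq W$ be a maximal isotropy group of $Z$, with Weyl group $W'$ in $W$. Then $Z^J/W'$ is a closed manifold over $(P^J)_{hW'}$. Its stable tangent bundle is pulled back from $TP^J$, and its dimension exceeds that of the relevant component of $P^J$ by $q>0$. By the Pontryagin--Thom theorem, the bordism group of such manifolds is rationally a twisted homology group of $(P^J)_{hW'}$ in that degree, so it is torsion. After replacing $Z$ by a multiple, $Z^J$ therefore bounds a free $W'$-manifold $Z'$ over $P^J$, compatibly with the tangential data. The normal bundle of $Z^J$ is pulled back from the normal bundle $\nu$ of $P^J$ in $P$. Remove a tubular neighborhood of $W\cdot Z^J$ and glue in the translates of the sphere bundle of $\nu$ over $Z'$. The disc bundle of $\nu$ provides a bordism from $Z$ to the result. This removes the orbit type $(J)$ and creates only smaller ones. By iterating, we see that a multiple of $Z$ bounds.

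Next, pulling back the universal cover of $P$ to $Z$ gives a manifold with a proper cocompact $\Gamma$-action. Its rational chains form a finitely generated projective symmetric Poincar\'e complex over $\QQ[\Gamma]$. The symmetric signature is thus a homomorphism $\Omega\to L^p_{d+q}(\QQ[\Gamma],w)$. We also recall that $L_*(\ZZ[\Gamma],w)\to L^p_*(\QQ[\Gamma],w)$ is an isomorphism after inverting $2$, for every group $\Gamma$ \cite{Ran}.

Now suppose $y\in F_j(N)^-$ maps to zero. After passing to a multiple, $y$ is represented by a class in $\pi_j\cF(N)$ which vanishes in $\pi_j\cF^W(P)$ and whose structure $(Y_y,f_y)$ is the Wall realization of some $x\in L_{d+q}(\ZZ[\Gamma],w)$. So there is a tangential normal cobordism from the identity of $N\times\RR^{j+1}$ to $f_y$, trivial outside a compact set, with surgery obstruction $x$. Lift it to $P^\circ$ and extend it over $P$ as a product. The null-homotopy of $y$ continues it, by a tangential homotopy equivalence, to a cobordism which ends at the identity.

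We obtain a tangential $W$-map $Z_0\to\overline P\times D^q$ which is the identity on the boundary. Neither extension changed the surgery kernel, so this kernel represents $x$. The closed manifold $Z=Z_0\cup-(\overline P\times D^q)$ defines an element of $\Omega$. It maps with the same kernel to the double of $\overline P\times D^q$, which bounds. So the symmetric signature of $Z$ is the image of $x$. Since $\Omega$ is torsion, $x$ is torsion, and $y=0$ by Proposition \ref{prop:stratum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:fib} and \ref{lem:layer} we have exact sequences
\begin{equation}\label{eq:les}
F_{j+1}(N_i)\to F_j(X_{i-1},M)\to F_j(X_i,M)\to F_j(N_i)
\end{equation}
for $1\leq j\leq k$, and also for $j=0$ if $M$ is a cylinder. We claim that $F_j(X_i,M)\to F_j(N_i)$ is surjective for $1\leq j\leq k+1$.

Suppose first that $M$ is a cylinder, so that $R$ acts on all of these groups. The subspace $F_j(N_i)^+$ is the image of $C_j(N_i)$, so it is hit by Lemma \ref{lem:fib}. For the other eigenspace, we show by induction on $i$ that $F_j(X_i,M)^-\to F_j(M)$ is injective for $0\leq j\leq k$. If $x$ is in the kernel, then its image in $F_j(N_i)^-$ vanishes in $F_j^W(P)$, and so is zero by Lemma \ref{lem:inj}. Thus $x$ comes from an element of $F_j(X_{i-1},M)^-$, which is zero by induction. It follows that $F_j(X_{i-1},M)^-\to F_j(X_i,M)^-$ is injective. Hence the connecting map vanishes on $F_{j+1}(N_i)^-$, which proves the claim for cylinders.

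If $M$ is not a cylinder, then it satisfies the $s$-gap hypothesis. Choose $Q\subseteq N_i$ as in Proposition \ref{prop:stratum}(2), and let $T\subseteq X_i$ be an open invariant tubular neighborhood of the preimage of $Q$. Then $T$ is a cylinder, it satisfies the $s$-gap hypothesis, and $Q$ is its last stratum. So the composite $F_j(T)\to F_j(Q)\cong F_j(N_i)$ is surjective. It factors through $F_j(X_i,M)$, which proves the claim in general.

Consequently $F_k(M)$ has a finite filtration with quotients $F_k(N_i)$. By Lemma \ref{lem:fib}, $C_k(M)^\anti$ has a filtration with quotients $C_k(N_i)^\anti$, and $p$ respects the two filtrations. By Proposition \ref{prop:stratum}, each map $C_k(N_i)^\anti\to F_k(N_i)$ is injective with cokernel the stated $L$-group. For cylinders its image is $F_k(N_i)^+$. The theorem follows.
\end{proof}

\section{Diffeomorphism groups and linearization}\label{sec:lin}

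We now pass from $\cF(M)$ to the diffeomorphism group using the exact sequence
\begin{equation}\label{eq:diff}
\pi_{k+1}\cB(M)_\QQ\xrightarrow{\ \partial\ }F_k(M)\to\pi_k\Diff^G_c(M)_\QQ\to\pi_k\cB(M)_\QQ\xrightarrow{\ \partial\ }F_{k-1}(M),
\end{equation}
which is available when $k\geq2$ or $M$ is a cylinder. We call $M$ \emph{$G$-aspherical} if every component of every fixed set is aspherical. Obstruction theory then gives $\pi_j\Map^G_c(M,M)=0$ for $j\geq2$, where the subscript indicates maps equal to the identity outside a compact set. For a representation this mapping space is contractible.

\begin{lemma}\label{lem:gauge}
If $M$ is $s$-stable and $G$-aspherical, then $\pi_j\cB(M)_\QQ\cong KO_G^{-j-1}(\overline M,\partial\overline M)_\QQ$ for $2\leq j\leq k+1$. If $V$ is a weakly $s$-stable representation, then $\pi_j\cB(V)_\QQ\cong\widetilde{KO}_G(S^{V+j+1})_\QQ$ for $1\leq j\leq k+1$.
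\end{lemma}

\begin{proof}
In these degrees $\cB(M)$ has the homotopy groups of the compactly supported equivariant gauge group of $TM\oplus\RR^\infty$. Adding a complete $G$-universe gives a gauge group whose homotopy groups are the stated $KO_G$-groups. It suffices to show that the homotopy fiber of the map between these gauge groups has finite $\pi_j$ for $0\leq j\leq k+1$.

Filter this fiber by strata. The layer for a stratum $N$ of type $(H)$ and dimension $d$ is the space of compactly supported sections of a bundle over $N$. Its fiber is a product, over the nontrivial irreducible $H$-representations $\lambda$, of loop spaces of stable real, complex or quaternionic Stiefel manifolds. The factor for $\lambda$ is $(m-2)$-connected, where $m=\dim_\RR\Hom_H(\lambda,T_xM)$. So factors with $m\geq d+s$ contribute nothing in our range.

The remaining factors occur only for representations and have the form $\Omega(O/O(d))$. Below degree $2d-2$, this space has rational homotopy at most in degree $d-1$. It contributes to $\pi_j$ through $H_c^{d-1-j}(N;-)\cong H_{j+1}(N;-)$ with rational local coefficients. This group is zero because $N$ has an $(s-2)$-connected finite cover.
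\end{proof}

\subsection{Aspherical manifolds}
We must show that the $K$-theory classes in $F_k(M)$ survive when the tangential data is forgotten. We adapt the thickening argument of \cite{BL}.

\begin{proposition}\label{prop:survive}
Let $M$ be $G$-aspherical and satisfy the $s$-gap hypothesis. Then the map $C_k(M)^\anti\to\pi_k\Diff_c^G(M)_\QQ$ is injective.
\end{proposition}

\begin{proof}
We first check that $\st_U\colon C_k(M)\to C_k(M\times U)$ is injective for every representation $U$. Given $x\neq0$, choose the least $i$ with $x\in C_k(X_i)$. Then $x$ has nonzero image in $C_k(N_i)$, where $N_i=P^\circ/W$ has type $(H)$. The restriction of $\st_U(x)$ to $P\times U^H$ is obtained from this image by three maps. The first stabilizes to $P^\circ\times_WU^H$. The second includes this manifold in the free stratum of the $W$-manifold $P\times U^H$, by an $(s-1)$-connected embedding. The third passes to $W$-equivariant concordances of $P\times U^H$. The first two are injective by Theorem \ref{thm:igusa}, and the third by Lemma \ref{lem:fib}. So $\st_U$ is injective, and hence so is $u\colon C_k(M)\to C_k(M\times DU)$.

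The kernel of $C_k(M)\to\pi_k\Diff_c^G(M)_\QQ$ is spanned by the classes $\iota(y)$ with $y\in\pi_k\Diff_c^G(M\times\RR)$. Since $\overline{\iota(y)}=\iota(Ry)$, it suffices to prove that $\iota(Ry)=\iota(y)$.

Write $M_1=M\times\RR$. We have $\pi_k\Map_c^G(M_1,M_1)\cong\pi_{k+1}\Map_c^G(M,M)=0$. So there is a smooth family of equivariant maps $h_z\colon M_1\to M_1$, for $z\in D^{k+1}$, which represents $y$ on one hemisphere of the boundary and is the identity on the other. Choose an equivariant embedding $e$ of $M_1$ in a representation $U'$. Choose also a compactly supported invariant function $\beta\geq 0$ on $M_1$ which is positive on the support of the family. Put $U=\RR\oplus U'$. The maps
\[
x\mapsto\bigl(h_z(x),\ (1-|z|^2)\,\beta(x)\,(1,e(x))\bigr)
\]
are equivariant embeddings $M_1\to M_1\times U$. Extend them to tubular neighborhoods which are standard over the second hemisphere and away from a compact subset of $M_1$. By uniqueness of tubular neighborhoods, we may arrange that over the first hemisphere they are isometric bundle automorphisms of $M_1\times U$ covering $y$. This gives a class $\hat y\in\pi_k\Diff_c^G(M_1\times DU)$, where diffeomorphisms need not fix the sphere bundle. By construction $\hat y$ becomes trivial in the space of embeddings of a smaller disc bundle.

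By isotopy extension, $\hat y$ is represented by diffeomorphisms supported in a collar of the sphere bundle. That is, it comes from $\pi_k\cC(M_1\times SU)$. All strata of $M_1\times SU$ are cylinders of dimension at least $s$, so $R$ acts trivially on $C_k(M_1\times SU)$ by Lemma \ref{lem:fib} and Proposition \ref{prop:stratum}. Hence $R\hat y=\hat y$ rationally. Finally, $\iota(\hat y)$ is an isometric lift of the concordance $\iota(y)$, so it equals $u(\iota(y))$, and similarly for $R\hat y$. Therefore $u(\iota(Ry))=u(\iota(y))$, and $u$ is injective.
\end{proof}

For $q=k+1,k+2$, let $\sigma_q$ be the composite of $\partial$ with the projection $F_{q-2}(M)\to L^G_q(M)_\QQ$ of Theorem \ref{thm:main}, where the source is identified by Lemma \ref{lem:gauge}.

\begin{theorem}\label{thm:aspherical}
Let $M$ be $s$-stable and $G$-aspherical, and let $k\geq 2$. Then
\[
\pi_k\Diff^G_c(M)_\QQ\cong\pi^G_{k+2}\Wh^a_G(M)^\anti_\QQ\oplus\coker\sigma_{k+2}\oplus\ker\sigma_{k+1}.
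\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:survive} apply in degrees $j=k-1$ and $j=k$. They show that the image of $\partial$ meets the subspace $C_j(M)^\anti$ of $F_j(M)$ trivially. So in \eqref{eq:diff} the first map has cokernel $C_k(M)^\anti\oplus\coker\sigma_{k+2}$, and the last map has kernel $\ker\sigma_{k+1}$. Each $B_N$ is aspherical, so linearization identifies $\pi_{k+2}\Wh(B_N)_\QQ$ with $\pi_{k+2}\Wh^a(B_N)_\QQ$.
\end{proof}

\subsection{Signatures of representation discs}
For the rest of this section, $V$ is a weakly $s$-stable representation and $d_H=\dim V^H$. Then $V$ is a cylinder with one stratum $N_H$ for each conjugacy class of subgroups, and $\pi_1N_H=WH$. Since $R$ acts by $-1$ on $\pi_*\cB(V)$, the map $\partial$ takes values in $F_*(V)^-$. We will find its kernel using signatures, and we begin by recalling two classical results.

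Let $W$ be a finite group with a character $w\colon W\to\{\pm1\}$. Wall \cite{Wall,WallV} shows that $L_*(\ZZ[W],w)_\QQ\cong L_*(\RR[W],w)_\QQ$, and that this vanishes in odd degrees. In even degrees the multisignature gives an isomorphism
\begin{equation}\label{eq:multi}
L_{2n}(\ZZ[W],w)\otimes\CC\cong\{f\colon W\to\CC\mid f(xgx^{-1})=w(x)f(g),\ f(g^{-1})=(-1)^nf(g)\}.
\end{equation}
Such functions vanish outside $\ker w$. To see that \eqref{eq:multi} also holds for nontrivial $w$, use polar decomposition to write a form as $\langle x,Ay\rangle$ for an invariant inner product, with $A^2=(-1)^n$ and $Ag=w(g)gA$. Up to a constant, its multisignature is $g\mapsto\operatorname{tr}(Ag)$. Character theory for the finite group generated by $W$, $A$ and $-1$ shows that these functions span the right side. It also shows that a form with zero multisignature is isomorphic to its negative.

Next, let $g$ be an orientation-preserving diffeomorphism of finite order of a closed oriented even-dimensional manifold $Z$. The $G$-signature theorem \cite[Theorem 6.12]{AS} states that $\Sign(g,Z)=\int_{Z^g}\cL_g(TZ)$. Here, if a bundle $\xi$ splits over the fixed set into eigenbundles $\xi_1$, $\xi_{-1}$ and $\xi_\theta$ for $0<\theta<\pi$, then
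\begin{equation}\label{eq:AS}
\cL_g(\xi)=c\cdot e(\xi_{-1})\,\cL(\xi_{-1})^{-1}\,\cL(\xi_1)\prod_{0<\theta<\pi}\ \prod_x\frac{\coth((x+\ii\theta)/2)}{\coth(\ii\theta/2)} .
\end{equation}
In this formula $x$ runs over the Chern roots of $\xi_\theta$, the class $e$ is the Euler class, $\cL$ is the multiplicative class of real bundles associated to $(x/2)\coth(x/2)$, and $c\neq0$ depends only on the dimension of the fixed component and the normal eigenvalues.

A class $\xi\in\pi_{q-1}\cB(V)$ determines, by clutching, a $G$-vector bundle over $S^{V+q}$ with fiber $V\oplus\RR^a$. We denote this bundle by $\xi$ too, and write $\xi^H$ for its $H$-fixed subbundle over $S^{V^H+q}$.

\begin{lemma}\label{lem:rho}
Let $0\leq j\leq k$ and $q=j+2$. For each $H\leq G$ with $d_H+q$ even, and each $g\in\ker w_H\leq WH$, there is a homomorphism $\rho_{H,g}\colon F_j(V)\to\CC$. These homomorphisms are jointly injective on $F_j(V)^-$, and
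\[
\rho_{H,g}(\partial\xi)=\pm\int_{S^{V^J+q}}\cL_g(\xi^H),
\]
where $J\leq N_GH$ is the preimage of $\langle g\rangle$.
\end{lemma}

\begin{proof}
For $x\in\pi_j\cF^{WH}(V^H)$, the tangential map $f_x$ gives $Y_x$ an equivariant stable framing. Suppose there is an oriented $\langle g\rangle$-cobordism $Z$ from $V^H\times\RR^{j+1}$ to $Y_x$ which is the standard product outside a compact set. Define
\[
\rho(x)=\Sign(g,Z)-\int_{Z^g}\cL_g(TZ).
\]
The integrand is the Chern--Weil form of an invariant metric connection on $TZ\oplus\RR^a$ which is the flat connection of the framing near the boundary and outside a compact set.

Given two choices of $Z$, glue them along the contractible manifold $Y_x$, attach half-spaces to the two ends, and add a point at infinity. The standard stable framing extends over this point, and the $G$-signature theorem for the resulting closed manifold shows that $\rho(x)$ does not depend on the choice. Placing cobordisms side by side shows that the classes $x$ admitting such a $Z$ form a subgroup on which $\rho$ is additive. (For inverses, place $Z$ beside $Y_{-x}\times[0,1]$ and reverse the result.) Since $\CC$ is divisible, $\rho$ extends to a homomorphism on all of $\pi_j\cF^{WH}(V^H)$. Choose an extension, and compose it with restriction to $V^H$ to define $\rho_{H,g}$.

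For $x=\partial\xi$, the manifold $Y_x$ is standard and only its framing is changed. Taking $Z$ to be a product gives the stated formula.

Suppose instead that $x$ comes from a class in $\pi_j\cF(N_H)$ whose structure is a Wall realization. We may take $Z$ to be the lifted Wall cobordism, extended as a product. The framing extends over $Z$, and all components of $Z^g$ have positive dimension, so the integral vanishes. Thus $\rho(x)$ is the value at $g$ of the multisignature of the surgery obstruction. By Proposition \ref{prop:stratum} and \eqref{eq:multi}, the maps $\rho$ for varying $g$ are jointly injective on $F_j(N_H)^-$. This group is zero when $d_H+q$ is odd.

Finally, suppose that $x\in F_j(V)^-$ is killed by every $\rho_{H,g}$ and lifts to $F_j(X_i,V)^-$. By the last paragraph the image of the lift in $F_j(N_i)^-$ is zero, so $x$ lifts to $F_j(X_{i-1},V)^-$ by \eqref{eq:les}. By descending induction, $x=0$.
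\end{proof}

For $J\leq G$ and a character $\chi\colon J\to\CC^\times$, let $\ch_J(\chi)$ be the Chern character of $\Hom_J(\chi,\xi\otimes\CC)$ evaluated on the sphere $S^{V^J+q}$. It is zero when $d_J+q$ is odd.

\begin{proposition}\label{prop:kernel}
Let $2\leq q\leq k+2$ and $\xi\in\pi_{q-1}\cB(V)$. Then $\partial\xi=0$ in $F_{q-2}(V)$ if and only if $\ch_J(\chi)=0$ for every $J\leq G$ and every $\chi$ of odd order.
\end{proposition}

\begin{proof}
Let $H$, $g$ and $J$ be as in Lemma \ref{lem:rho}, and let $\ell$ be the order of $g$. Since $g$ preserves orientation, $d_J+q=2n$ is even, and $n\geq2$.

Suppose $\ell$ is even. The rank $m$ of the $(-1)$-eigenbundle of $g$ on $\xi^H$ is the multiplicity in $V$ of a nontrivial one-dimensional representation of $J$. So $m=d_J$ or $m\geq d_J+s$. In either case $H^m(S^{2n})=0$. Hence the Euler class in \eqref{eq:AS} vanishes, and $\rho_{H,g}(\partial\xi)=0$.

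Suppose $\ell$ is odd. Let $\chi$ be the character of $J$ with kernel $H$ and $\chi(g)^2=\exp(2\pi\ii/\ell)$. Then the eigenbundle of $g$ on $\xi^H\otimes\CC$ for the angle $\theta=2\pi b/\ell$ is the $\chi^{2b}$-isotypic part of $\xi\otimes\CC$. On $S^{2n}$, the top-degree part of a multiplicative class $\prod_x Q(x)$ with $Q(0)=1$ is $(\log Q)^{(n)}(0)\ch_n$. Let $\alpha(\theta)$ be this coefficient for the factor of \eqref{eq:AS} with angle $\theta$, using $(x/2)\coth(x/2)$ when $\theta=0$. From the expansion
\[
\frac{d}{dy}\log\coth(y/2)=-\frac1{\sinh y}=-\sum_{v\in\ZZ}\frac{(-1)^v}{y-\pi\ii v}
\]
we get
\[
\alpha(\theta)=(-1)^n(n-1)!\sum_{v\in\ZZ}\frac{(-1)^v}{(\ii\theta-\pi\ii v)^n},
\]
where the term $v=0$ is omitted when $\theta=0$. Both $\alpha(\theta)$ and $\ch_J(\chi^{2b})$ are multiplied by $(-1)^n$ when $b$ is replaced by $-b$. Hence $\rho_{H,g}(\partial\xi)$ is a nonzero multiple of
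\[
\sum_{b=0}^{\ell-1}\alpha(2\pi b/\ell)\ch_J(\chi^{2b}).
\]
Put $t=2b-\ell v$. As $\ell$ is odd, $t$ runs once through the nonzero integers, $(-1)^v=(-1)^t$, and $\chi^{2b}=\chi^t$. The terms for $t$ and $-t$ agree. So $\rho_{H,g}(\partial\xi)$ is a nonzero multiple of
\begin{equation}\label{eq:series}
\sum_{t\geq1}\frac{(-1)^t}{t^n}\ch_J(\chi^t).
\end{equation}

If all the numbers in the statement vanish, then so do all the $\rho_{H,g}(\partial\xi)$, and $\partial\xi=0$ by Lemma \ref{lem:rho}. Conversely, suppose $\partial\xi=0$, and fix $J$ with $d_J+q$ even. Every character $\chi$ of $J$ of odd order arises above, for $H=\ker\chi$ and a suitable generator $g$ of $J/H$. So \eqref{eq:series} vanishes for all such $\chi$. Choose one for which $|\ch_J(\chi)|$ is largest. Then
\[
|\ch_J(\chi)|\leq\sum_{t\geq2}t^{-n}\,|\ch_J(\chi^t)|\leq\Bigl(\frac{\pi^2}{6}-1\Bigr)|\ch_J(\chi)|,
\]
which forces $\ch_J(\chi)=0$.
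\end{proof}

\subsection{The homotopy groups of $\Diff^G_\partial(DV)$}
One more ingredient is needed, namely the canonical involution for finite fundamental groups. Its proof is in Appendix \ref{app}.

\begin{proposition}\label{prop:involution}
Let $N$ be a connected manifold of dimension $d\geq s$ with finite fundamental group $W$, orientation character $w$, and $(k+3)$-connected universal cover. Let $w_*$ be induced by $g\mapsto w(g)g$. Then
\[
C_k(N)^\anti\cong\{x\in K_{k+2}(\ZZ[W])_\QQ\mid w_*x=(-1)^{d+1}x\}.
\]
\end{proposition}

Let $\sigma_q$ be $\partial$ followed by the isomorphism $F_{q-2}(V)^-\cong L_q^G(V)_\QQ$ of Theorem \ref{thm:main}. For $q=2$ the sequences \eqref{eq:les} provide an embedding in place of this isomorphism, which suffices because only $\ker\sigma_2$ is used.

\begin{theorem}\label{thm:disc}
There is an isomorphism
\[
\pi_k\Diff^G_\partial(DV)_\QQ\cong\pi^G_{k+2}K_G(\underline\ZZ)^{\epsilon_V}_\QQ\oplus\coker\sigma_{k+2}\oplus\ker\sigma_{k+1}.
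\]
For $q=k+1,k+2$, the kernel of $\sigma_q$ consists of the $\xi\in\widetilde{KO}_G(S^{V+q})_\QQ$ with $\ch_J(\chi)=0$ for all cyclic $J\leq G$ and all $\chi$ of odd order. The summand $\ker\sigma_{k+1}$ is the image of the derivative.
\end{theorem}

\begin{proof}
Split \eqref{eq:diff} into eigenspaces for $R$, and apply Theorem \ref{thm:main}, Lemma \ref{lem:gauge} and Proposition \ref{prop:involution}. This gives the first and last statements. By Proposition \ref{prop:kernel}, it remains to see that $\ch_J(\chi)=0$ whenever $J$ is not cyclic.

For $g\in G$, let $\ch_g(\xi)\in\widetilde H^*(S^{V^g+q};\CC)$ be the sum of the reduced Chern characters of the eigenbundles of $g$ on $\xi\otimes\CC$, weighted by their eigenvalues. Orthogonality of characters gives
\begin{equation}\label{eq:fourier}
\ch_J(\chi)=\frac1{|J|}\sum_{g\in J}\overline{\chi(g)}\int_{S^{V^J+q}}\ch_g(\xi).
\end{equation}
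If $g$ does not generate $J$, then $V^J$ is a proper subspace of $V^g$, and the integral is zero.
\end{proof}

All three summands can be described by functions on groups, which gives their ranks.
\begin{itemize}
\item By Borel's theorem \cite{Borel}, $K_i(\ZZ[W])_\QQ=0$ for even $i>0$. For $n\geq1$, evaluating regulators on complex representations identifies $K_{2n+1}(\ZZ[W])\otimes\CC$ with the class functions on $W$ satisfying $f(g^{-1})=(-1)^nf(g)$. The map $w_*$ becomes multiplication by $w$.
\item The target of $\sigma_q$ is given by \eqref{eq:multi}.
\item Orient $V^J$ for each cyclic $J$, and put $f(g)=\int_{S^{V^g+q}}\ch_g(\xi)$. By the equivariant Chern character \cite{AtSe}, this identifies $\widetilde{KO}_G(S^{V+q})\otimes\CC$ with a space of functions on $G$. These functions vanish when $\dim V^g+q$ is odd, satisfy $f(g^{-1})=(-1)^nf(g)$ when $\dim V^g+q=2n$, and satisfy $f(xgx^{-1})=\pm f(g)$ with sign the degree of $x\colon V^g\to V^{xgx^{-1}}$.
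\item Write $g\sim g'$ if $g$ and $g'$ generate the same subgroup and $g^{-1}g'$ has $2$-power order. By \eqref{eq:fourier}, the kernel of $\sigma_q$ consists of the functions whose sum over each $\sim$-class is zero. So the rank of $\sigma_q$ is the dimension of the subspace of functions which are constant on $\sim$-classes.
\end{itemize}
In particular, $\sigma_q$ is injective whenever $G$ has no element of order $4$.

\begin{example}
Let $G$ have odd order. All $w_H$ are trivial, all $d_H$ have the parity of $\dim V$, and no nontrivial element is conjugate to its inverse. So $\sigma_q$ is injective, and its source has the same rank as $L_{\dim V+q}(\ZZ[G])$. This proves \eqref{eq:odd}. For the trivial group we recover the theorem of Farrell--Hsiang.
\end{example}

\begin{example}\label{ex:regular}
Let $G$ be arbitrary and let $V$ be the sum of $s$ regular representations, with $s$ divisible by $4$. Then $\epsilon_V=-1$, so $K$-theory does not contribute. Let $r(G)$ and $c(G)$ be the numbers of orbits and of free orbits of inversion on the set of conjugacy classes of $G$. Define $r'(G)$ and $c'(G)$ in the same way using the equivalence relation generated by conjugacy and $\sim$. Then
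\[
\dim\pi_k\Diff^G_\partial(DV)_\QQ=\begin{cases}
\sum_{(H)}c(WH)-c'(G)&k\equiv0\pmod 4,\\
c(G)-c'(G)&k\equiv1\pmod 4,\\
\sum_{(H)}r(WH)-r'(G)&k\equiv2\pmod 4,\\
r(G)-r'(G)&k\equiv3\pmod 4.
\end{cases}
\]
These ranks are $0,0,1,0$ for the group of order $2$, and $1,1,3,0$ for the cyclic group of order $4$. In the latter case the class in degree $k\equiv1$ is detected by the derivative. It gives a smooth bundle of $G$-spheres over $S^{k+1}$ in which the normal bundle of the fixed set has a nonzero rational Chern class, although the bundle is topologically trivial by the Alexander trick. This relies on the $(-1)$-eigenspace of the generator; compare the invariance theorem for Chern classes in \cite{Wang}.
\end{example}

\begin{remark}\label{rem:sphere}
The group $O^G(V\oplus\RR)$ of equivariant isometries acts simply transitively on the equivariant orthonormal frames at fixed points of $S^V$. Hence $\Diff^G(S^V)\simeq O^G(V\oplus\RR)\times\Diff^G_\partial(DV)$. The first factor is a product of classical compact groups, so Theorem \ref{thm:disc} also computes $\pi_k\Diff^G(S^V)_\QQ$.
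\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:involution}}\label{app}

By Theorem \ref{thm:igusa} we have $C_k(N)\cong K_{k+2}(\ZZ[W])_\QQ$, since the reduced rational homology of $BW$ vanishes. This vector space is finite-dimensional, so it suffices to compare the dimensions of eigenspaces.

The orientable case is classical \cite{FH,HJ}: the canonical involution is multiplication by $(-1)^d$. We recall the reason. Vogell \cite{Vog} identifies the canonical involution, up to a sign depending only on $d$, with Spanier--Whitehead duality on $A(N)$ twisted by the tangent sphere bundle; see also \cite[\S\S2--3]{BFJ}. When $N$ is orientable, the Thom isomorphism shows that linearization carries this to the duality involution on $K(\ZZ[W])$. The latter sends a matrix to its inverse conjugate transpose, which is a Cartan involution of $SL_n(\RR[W])$. It therefore acts by $(-1)^i$ on the invariant $i$-forms which detect $K_i(\ZZ[W])_\QQ$ \cite{Borel}, and only odd $i$ occur. So the canonical involution is a scalar depending only on $d$, and the case of the disc shows that this scalar is $(-1)^d$.

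Now suppose that $w$ is nontrivial, and put $W_0=\ker w$. Let $E\to N$ be the orientation line bundle and $\widehat N=SE$ the orientation cover, with deck transformation $\delta$. Both $E$ and $\widehat N$ are orientable and satisfy the hypotheses of the proposition. So in the exact sequence
\[
C_k(E)\to C_k(DE)\to C_k(\widehat N),
\]
the canonical involution is $(-1)^{d+1}$ on the left and $(-1)^d$ on the right. The map $u\colon C_k(N)\to C_k(DE)$ commutes with the involution, and it is injective because $\st_E$ is. Its composite with restriction to $\widehat N$ is the map $t\colon C_k(N)\to C_k(\widehat N)$ which lifts concordances. It follows that $t$ is injective on the $(-1)^d$-eigenspace of $C_k(N)$ and is zero on the other eigenspace.

We claim that the image of $t$ is $C_k(\widehat N)^\delta$. It is clearly contained in this subspace. As $2(k+4)<d$, general position gives an open regular neighborhood $Q\subseteq\widehat N$ of a $(k+4)$-skeleton which is disjoint from $\delta Q$. By Theorem \ref{thm:igusa}, every $z\in C_k(\widehat N)$ comes from $C_k(Q)$. Regarding $Q$ as a subset of $N$, we get a class in $C_k(N)$ whose lift is $z+\delta z$. This proves the claim. Hence the $(-1)^d$-eigenspace of $C_k(N)$ is isomorphic to $K_{k+2}(\ZZ[W_0])_\QQ^\delta$.

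Induction and restriction between $W_0$ and $W$ satisfy
\[
\mathrm{res}\circ\mathrm{ind}=1+\delta,\qquad\mathrm{ind}\circ\mathrm{res}=1+w_*,\qquad w_*\circ\mathrm{ind}=\mathrm{ind}.
\]
The second identity holds by additivity, because $\ZZ[W/W_0]$ is an extension of $\ZZ$ by $\ZZ^w$. So restriction identifies the $w_*$-fixed subspace of $K_{k+2}(\ZZ[W])_\QQ$ with $K_{k+2}(\ZZ[W_0])^\delta_\QQ$. We conclude that the $(-1)^d$-eigenspace of the canonical involution has the same dimension as the $(+1)$-eigenspace of $w_*$. This is the proposition for odd $d$, and for even $d$ we pass to the complementary eigenspaces. \qed

\end{document}
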